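\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{crl}[prp]{Corollary}
\newtheorem{mythm}{Theorem}
\newtheorem{thmlet}{Theorem}
\renewcommand{\thethmlet}{\Alph{thmlet}}
\def\a{\mathbf a}\def\b{\mathbf b}\def\c{\mathbf c}\def\d{\mathbf d}
\def\t{\mathbf t}\def\1{\mathbf 1}
\def\C{\mathbb C}\def\P{\mathbb P}\def\Q{\mathbb Q}\def\Z{\mathbb Z}
\def\cA{\mathcal A}\def\cI{\mathcal I}\def\cJ{\mathcal J}
\def\cL{\mathcal L}\def\cS{\mathcal S}
\def\fD{\mathfrak D}\def\fF{\mathfrak F}\def\sY{\mathsf Y}
\def\ev{\mathrm{ev}}\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\lr#1{\langle#1\rangle}

\title{Determinantal Formulas for Multi-Pointed\\ Genus 0 Gromov-Witten Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

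\begin{document}
\maketitle

\begin{abstract}
We express the structure coefficients of the mirror formula for $N$-pointed genus~0 Gromov-Witten invariants in terms of $N\!-\!2$ explicit determinants. The formula holds for projective complete intersections of every multi-degree and for many other targets. We use it to find the large-degree asymptotics of all primary genus~0 invariants of Calabi-Yau complete intersections of dimension at least~4. We also prove Zinger's vanishing conjecture in every genus.
\end{abstract}

\tableofcontents

\section{Introduction}

Mirror formulas describe the genus~0 Gromov-Witten invariants of a variety in all degrees at once. Let $X_\a\subset\P^{n-1}$ be a smooth complete intersection of multi-degree $\a=(a_1,\ldots,a_l)$ and dimension $m=n-1-l$, with hyperplane class~$H$. We write
$$|\a|=\sum_k a_k,\qquad \lr\a=\prod_ka_k,\qquad \a^\a=\prod_ka_k^{a_k},\qquad [N]=\{1,\ldots,N\}.$$
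For $|\a|\le n$, the one-pointed formulas are due to \cite{Gi96,LLY}, and the two-pointed ones appear in~\cite{PoZ}. Zinger \cite[Theorem~A]{Z1} showed that the $N$-pointed generating function is a linear combination of products of two-pointed ones. He computes the structure coefficients by a recursion on~$N$, or by a sum over trivalent trees. Both descriptions use the terms of an asymptotic expansion, which are found by solving a tower of differential equations.

Our main result, Theorem~\ref{main} in Section~\ref{multi}, strengthens Zinger's theorem in three ways.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The multi-degree is arbitrary, and $\P^{n-1}$ can be replaced by any smooth projective variety whose even cohomology is generated by divisors.
\item Each structure coefficient is a sum of $N-2$ terms, each extracted from an explicit determinant. No recursion on~$N$, enumeration of graphs, or asymptotic expansion is needed.
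\item A second form of the formula gives each invariant directly from the hypergeometric series, with no mirror map left to invert.
\end{enumerate}
As the statement requires some notation, we first describe two qualitative results. The first concerns the Calabi-Yau case $|\a|=n$. Let
\begin{equation}\label{G}
G(\xi)=\frac{\prod_k\Gamma(1+a_k\xi)}{(\a^\a)^\xi\,\Gamma(1+\xi)^n}\,,\qquad
Q_*=\exp\frac{\sum_{d\ge0}G'(d)}{\sum_{d\ge0}G(d)}\,,\qquad \mu=\frac{m-1}2\,.
\end{equation}
The number $Q_*$ is the value of the mirror map at the conifold point.

\begin{mythm}\label{growth}
Suppose $|\a|=n$ and $m\ge4$. Let $c_1,\ldots,c_N$ be positive integers with $\sum_s(c_s-1)=m-3$. Put $c=\max_sc_s$, and let $\kappa$ be the number of $s$ with $c_s=\mu$. There exists $C>0$ such that
\begin{equation}\label{asym}
\lr{H^{c_1},\ldots,H^{c_N}}_{0,d}^{X_\a}\sim
C\,\frac{d^{\,N-3-\max(0,\,c-\mu)}}{(\log d)^\kappa}\,Q_*^{-d}\qquad\text{as }d\to\infty.
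\end{equation}
Furthermore, for every $R>Q_*^{-1}$ there exists $C_R>0$ such that
\begin{equation}\label{bound}
\big|\lr{b_1!\,\tau_{b_1}H^{p_1},\ldots,b_N!\,\tau_{b_N}H^{p_N}}_{0,d}^{X_\a}\big|\le N!\,C_R^N\,R^d
\qquad\forall~N\ge3,~~d,b_s,p_s\ge0.
\end{equation}
\end{mythm}

The bound \eqref{bound} with an unspecified $R$ is \cite[Theorem~1]{Z1}; see \cite{Ir26,Mc} for recent upper bounds on other targets. By~\eqref{asym}, the rate $Q_*^{-1}$ is optimal. This answers, for these manifolds and growth in the degree, the question about sharpness in \cite[Section~2.2]{Z2}. On a threefold all primary constraints reduce to divisors, and we do not treat that case; the predictions for it are in \cite{CdGP,AKP}.

\begin{mythm}\label{vanish}
Let $X$ be a smooth projective variety or a compact symplectic manifold. Suppose $\lr{c_1(X),\beta}\ge\nu$ for every class $\beta\ne0$ that has a nonzero two-pointed genus~$0$ descendant invariant. Let $2g+N\ge3$, $b_s\ge0$, and $\phi_s\in H^{2c_s}(X;\Q)$ with $c_s\in\frac12\Z$. If some $S\subset[N]$ satisfies
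$$b_s+c_s<\nu\quad\forall\,s\in S\qquad\text{and}\qquad \sum_{s\in S}b_s>3g-3+N,$$
then $\lr{\tau_{b_1}\phi_1,\ldots,\tau_{b_N}\phi_N}^X_{g,\beta}=0$ for all $\beta$.
\end{mythm}

The hypothesis holds for monotone manifolds of minimal Chern number~$\nu$. Theorem~\ref{vanish} thus proves \cite[Conjecture~2]{Z1} and its all-genus extension in \cite[Section~2.3]{Z2}. Zinger established it for $X_\a$ in genus~0 with powers of $H$ as insertions~\cite{Z1}, and for projective spaces in all genera~\cite{Z3}. The general case turns out to be a short consequence of the Kontsevich-Manin relation~\cite{KM}, which also explains the shape of Theorem~\ref{main}.

The invariants in Theorem~\ref{main} can be computed one degree at a time by localization for~$X_\a$~\cite{Ko}, and by the recursions of \cite{BK,LP}. The closest antecedent of our approach is Givental's explicit reconstruction~\cite{Gi16}; see also \cite{Ir08,CFK,JS}. It parametrizes the genus~0 generating function up to a nonlinear change of infinitely many variables. What we add is a closed form for the inverse of this change of variables. We do not compute the invariants with several primitive insertions.

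\section{Main Theorem}

\subsection{One- and two-pointed input}

Let $X$ be a smooth projective variety, $D=(D_1,\ldots,D_r)$ a tuple of integral ample classes, and $\cA\subset H^{\rm ev}(X;\Q)$ the subring they generate. The \textsf{degree} of a curve class $\beta$ is the tuple $\d=(\lr{D_i,\beta})_i$; the invariants of degree $\d$ are summed over all such~$\beta$. We write $Q^\d=\prod Q_i^{d_i}$ and $|\d|=\sum d_i$. Push-forwards by evaluation maps are taken with respect to the genus~0 virtual classes.

Let $\t(z)\in H^{\rm ev}(X)[z][[Q,\epsilon]]$ vanish at $Q=\epsilon=0$, where $\epsilon$ denotes auxiliary variables. Put
\begin{equation}\label{J}
\cJ(\t)=z+\t(z)+\sum_{M,\d}\frac{Q^\d}{M!}\,
\ev_{M+1*}\bigg(\frac{\prod_{s=1}^M\ev_s^*\t(-\psi_s)}{z-\psi_{M+1}}\bigg),
\end{equation}
omitting the unstable terms. These series form Givental's cone~$\cL$. We call $X$ \textsf{admissible} if there exists
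$$\cI=\sum_\d Q^\d\cI_\d\in\cA[z^{\pm1}][[Q]]\qquad\text{with}\quad \cI_0=1,\quad z\cI\in\cL.$$
If $\cA=H^{\rm ev}(X)$, we can take $z\cI=\cJ(0)$. By the quantum Lefschetz theorem (\cite[Theorem~2]{CG}, \cite[Theorem~1.1]{Co}), a smooth complete intersection of sections of globally generated line bundles $L_k$ in such a variety is again admissible. Its $\cI_\d$ is the restriction of the ambient one, multiplied by $\prod_k\prod_{j=1}^{L_k\cdot\d}(c_1(L_k)+jz)$. In particular, $X_\a$ is admissible for every~$\a$, with $D=H$ and
\begin{equation}\label{Ia}
\cI_d=\frac{\prod_k\prod_{j=1}^{a_kd}(a_kH+jz)}{\prod_{j=1}^d(H+jz)^n}\,.
\end{equation}

Denote the small quantum product by $*$, and let
$$\nabla_i=zQ_i\frac{\partial}{\partial Q_i}+D_i*\,,\qquad
\cS(\hbar)\phi=\phi+\sum_{\d\ne0}Q^\d\,\ev_{2*}\bigg(\frac{\ev_1^*\phi}{\hbar-\psi_1}\bigg),$$
where the push-forward is from the two-pointed moduli space. If $X$ is admissible, both operators preserve $\cA$-valued series; see Proposition~\ref{fixed}.

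Choose monomials $\sigma_0=1,\sigma_1,\ldots$ in $x=(x^1,\ldots,x^r)$ so that the classes $h_p=\sigma_p(D)$ form a basis of~$\cA$. Choose $h^p\in H^{\rm ev}(X)$ with $\int_Xh^ph_{p'}=\delta_{pp'}$. We define two pairs of maps, all linear in $z$ and~$Q$. The maps $E$ and $\bar E$ take polynomials in $x$ to cohomology classes, while $\sigma$ and $\bar\sigma$ lift classes in $\cA$ to polynomials:
\begin{alignat}{2}
E(f)&=\sum_\d Q^\d f(D+\d z)\,\cI_\d,&\qquad \sigma(h_p)&=\sigma_p;\label{pair1}\\
\bar E(f)&=f(\nabla)1,&\qquad \bar\sigma&=\sigma\circ(\bar E\circ\sigma)^{-1}.\label{pair2}
\end{alignat}
Here $f\in\Q[x]$. The inverse exists on $\cA[z][[Q]]$ because $\bar E\circ\sigma$ is the identity modulo~$Q$.

\subsection{Multi-pointed formulas}\label{multi}

For $k\ge0$, take copies $(x_0,z_0),\ldots,(x_k,z_k)$ of the variables $(x,z)$. Let $\phi^{(j)}$ be the pull-back of $\phi$ from the $j$-th factor of~$X^{k+1}$. Let $E_j$ be the map $E$ acting on $(x_j,z_j)$, with values in the $j$-th factor. For $i\in[k]$ and $0\le j\le k$ with $j\ne i$, set
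$$\ell_{ij}=\frac1{z_j}\sum_{b\ge0}\Big(\frac{z_j}{z_i}\Big)^b\sum_p(h^p)^{(i)}\,\sigma(h_p)(x_j,z_j).$$
Let $\mathbf L_k$ be the $k\times k$ matrix with off-diagonal entries $-\ell_{ij}$ and diagonal entries $\sum_{j\ne i}\ell_{ij}$, where the sum includes $j=0$. We set $\det\mathbf L_0=1$. For $K\ge0$ and $\b=(b_1,\ldots,b_N)$, define
\begin{equation}\label{D}\begin{split}
\fD_K(\b;\phi_1,\ldots,\phi_N)=\sum_{k=0}^K\frac{(-1)^k\varrho_k}{k!}\,\mathrm{CT}\!\int_{X^{k+1}}&z_0^{b_N+1}\phi_N^{(0)}\;z_0\cdots z_k\\
\times E_0\cdots E_k&\bigg\{\det\mathbf L_k\prod_{s=1}^{N-1}\sum_{j=0}^k\frac{(-z_j)^{b_s}\sigma(\phi_s)(x_j,z_j)}{z_j}\bigg\},
\end{split}\end{equation}
where CT is the constant term in $z_0,\ldots,z_k$ and
$$\varrho_k=\sum_{i=0}^{K-k}\binom{N-1+K}{K-k-i}\frac{(k+1)^i}{i!}\,.$$
The determinant is expanded as a polynomial in the symbols $\ell_{ij}$ before the series are substituted. By the Matrix-Tree Theorem no monomial then contains a cycle of indices, so the constant term is a finite sum in each degree. We denote by $\bar\fD_K$ the same expression formed with $(\bar E,\bar\sigma)$.

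\begin{thmlet}\label{main}
Let $X$ be admissible, for example a projective complete intersection of any multi-degree. Let $\phi_1,\ldots,\phi_{N-1}\in\cA$ and $\phi_N\in H^{\rm ev}(X)$. If $N\ge3$, then
\begin{equation}\label{A1}
\sum_\d Q^\d\Big\langle\frac{\phi_1}{\hbar_1-\psi},\ldots,\frac{\phi_N}{\hbar_N-\psi}\Big\rangle^X_{0,\d}
=\sum_{b_1+\cdots+b_N\le N-3}
\frac{\bar\fD_{N-3}\big(\b;\cS(\hbar_1)\phi_1,\ldots,\cS(\hbar_N)\phi_N\big)}{\hbar_1^{b_1+1}\cdots\hbar_N^{b_N+1}}\,.
\end{equation}
If $N\ge1$ and $K\ge N-1+2|\d|$, then
\begin{equation}\label{A2}
\lr{\tau_{b_1}\phi_1,\ldots,\tau_{b_N}\phi_N}^X_{0,\d}=[Q^\d]\,\fD_K(\b;\phi_1,\ldots,\phi_N).
\end{equation}
\end{thmlet}

The power series $\bar\fD_{N-3}(\b;h_{p_1},\ldots,h_{p_N})$ take the place of Zinger's structure coefficients. For $X_\a$, formula~\eqref{A2} involves only~\eqref{Ia}. Its cases $N=2,3$ provide $\cS$ and $H*$, so \eqref{A1} is explicit for every~$\a$.

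As an illustration, take $N=4$ and $\b=0$, and put $f_s=\bar\sigma(\phi_s)$. Then $(\varrho_0,\varrho_1)=(5,1)$, and $\bar\fD_1$ is the coefficient of $z^{-1}$ in
$$\int_X\phi_4\Big(z^{-2}\bar E(f_1f_2f_3)-\sum_{\{i,j\}\sqcup\{k\}=[3]}z^{-1}\bar E\big(f_k\,\bar\sigma[z^{-1}\bar E(f_if_j)]_+\big)\Big),$$
where $[\cdot]_+$ discards the negative powers of~$z$. For $\P^{n-1}$ we have $\bar\sigma(H^p)=x^p$ and $\bar E(x^{n+p})=Q(H+z)^p$ for $p<n$. If $\phi_s=H^{c_s}$ with $0<c_s<n$ and $\sum c_s=2n$, the coefficient of $Q$ is therefore
$$n-c_4-\sum_{i<j\le3}\max(0,c_i+c_j-n)=\min_s\{c_s,n-c_s\},$$
in agreement with \cite[Theorem~4]{Z1}.

\subsection{The Calabi-Yau case}\label{CY}

Suppose $|\a|=n$. Let $\theta=q\frac{d}{dq}$ and $W_0=1$, and define
$$\sum_{j\ge0}y_j(q)w^j=\sum_{d\ge0}G(d+w)q^{d+w},\qquad W_p=\det(\theta^iy_j)_{0\le i,j<p},\qquad Q=e^{y_1/y_0}.$$
The series $I_0=W_1$ and $I_p=W_{p+1}W_{p-1}/W_p^2$, $p\in[m]$, are those of~\cite{Z1}; our $q$ is $\a^\a$ times the variable used there. With $Y_p=I_p/I_1$, \cite[(1.5)]{PoZ} and \cite[Proposition~4.4]{Po} give
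\begin{equation}\label{Y}
H*H^{p-1}=Y_pH^p,\qquad I_p=I_{m+1-p}\quad\forall\,p\in[m],\qquad I_0^2I_1\cdots I_m=\frac1{1-q}\,.
\end{equation}

Fix $N\ge3$ and $\c=(c_s)$ with $e_s=c_s-1\ge0$ and $\sum e_s=m-3$. For $S\subset[N]$, let $e_S$ and $c_S$ be the sums of $e_s$ and $c_s$ over~$S$. Given invertible germs $\sY=(\sY_1,\ldots,\sY_m)$ at $\tau=0$, put $\Theta_0=1$ and
$$\Theta_p(\tau)=\int_{0\le\tau_p\le\cdots\le\tau_1\le\tau}\sY_1(\tau_1)\cdots\sY_p(\tau_p).$$
For a polynomial $f$, let $f\cdot\Theta=f(\frac d{d\tau})\Theta|_{\tau=0}$. The matrix $(x^j\cdot\Theta_p)$ is triangular and invertible. Hence there are unique polynomials $f_S$ of degree at most $e_S+1$, for nonempty $S\subset[N-1]$, such that the polynomials
$$P_S=\sum_{\pi\text{ a partition of }S}~\prod_{B\in\pi}f_B$$
satisfy
\begin{equation}\label{cond}
P_S\cdot\Theta_p=\begin{cases}1,&\text{if }S=\{s\}\text{ and }p=c_s;\\0,&\text{otherwise};\end{cases}\qquad\forall~p\le e_S+1.
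\end{equation}
Set $\fF_\c(\sY)=P_{[N-1]}\cdot\Theta_{m-c_N}$. This is a polynomial in the $\sY_p(0)^{\pm1}$ and the derivatives of the $\sY_p$ at~$0$. If $\delta$ and $\eta_p$ are nonzero constants and $\eta_{[p]}=\eta_1\cdots\eta_p$, uniqueness gives
\begin{equation}\label{scale}
\fF_\c\big((\eta_p\sY_p(\tau/\delta))_p\big)=\delta^{3-N}\frac{\eta_{[m-c_N]}}{\prod_{s<N}\eta_{[c_s]}}\,\fF_\c(\sY).
\end{equation}

\begin{crl}\label{CYcrl}
With the $Y_p$ viewed as functions of $Q$,
$$F_\c(Q)\equiv\sum_dQ^d\lr{H^{c_1},\ldots,H^{c_N}}^{X_\a}_{0,d}=\lr\a\,\fF_\c\big((Y_p(Qe^\tau))_p\big).$$
\end{crl}

\section{Proofs of Theorems \ref{main} and \ref{vanish}}

\subsection{Preliminaries}

Let $\bar\psi_s$ be the pull-back of $\psi_s$ from the Deligne-Mumford space $\overline{\mathcal M}_{g,N}$. Define $\bar\cJ$ and $\bar\cL$ as in~\eqref{J}, with $\bar\psi$ in place of $\psi$ and with $M\ge2$. Let $\hat D_i=D_i+zQ_i\partial/\partial Q_i$. We use three known facts.
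\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item The tangent space $T$ to $\cL$ at a point $\mathbf f$ satisfies $z^{-1}\mathbf f\in T$, $zT\subset T$, and $\hat D_iT\subset T$ \cite{Gi04,Gi16}.
\item $\cS(-z)\cL=\bar\cL$, \ $\cS(-z)\cJ(0)=z$, \ and $\cS(-z)\hat D_i=\nabla_i\cS(-z)$; see \cite[Appendix~2]{CG} and~\cite{Gi96}.
\item If $2g+N\ge3$, the genus~$g$ generating function with insertions $\phi_s/(\hbar_s-\psi_s)$ equals the one with insertions $\cS(\hbar_s)\phi_s/(\hbar_s-\bar\psi_s)$. This holds over the full Novikov ring.
\end{enumerate}
The last fact is due to Kontsevich and Manin~\cite{KM}, and is stated for compact almost K\"ahler manifolds in \cite[Theorem~5.1]{Gi01}. It expresses the splitting of the virtual class along rational tails, and it is the only property of symplectic invariants that we need.

\begin{proof}[Proof of Theorem~\ref{vanish}]
By (F3), each insertion $\psi^b\phi$ can be replaced by
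$$\bar\psi^b\phi+\sum_{\beta\ne0}Q^\beta\sum_{j=0}^{b-1}\bar\psi^{\,b-1-j}\,\ev_{2*}\big(\psi_1^j\ev_1^*\phi\big).$$
If $\phi\in H^{2c}(X)$, this push-forward has complex degree $c+j+1-\lr{c_1(X),\beta}$. If it is nonzero, then $\lr{c_1(X),\beta}\ge\nu$, and so $0\le b+c-\nu$. For $s\in S$ the double sum thus vanishes. The integrand is then divisible by $\prod_{s\in S}\bar\psi_s^{b_s}$, which is zero because $\dim\overline{\mathcal M}_{g,N}=3g-3+N$.
\end{proof}

\subsection{Inverting the change of variables}

For an $\cA[z]$-valued series $y$ without constant term in the formal variables, put
$$\Xi(y)=zE\big(e^{\sigma(y)/z}\big),\qquad \Psi(y)=[\Xi(y)]_+-z-y.$$
Define $\bar\Xi$ and $\bar\Psi$ in the same way from~\eqref{pair2}.

\begin{prp}\label{fixed}
Let $X$ be admissible and $\t$ be $\cA$-valued. The equation $y=\t-\Psi(y)$ has a unique solution, and $\cJ(\t)=\Xi(y)$. In particular, $\cS$ and $D_i*$ preserve $\cA$-valued series. The same statement holds for $\bar\Psi$, $\bar\cJ$, and~$\bar\Xi$.
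\end{prp}

\begin{proof}
We begin with the argument of~\cite{Gi16}. By (F1), for each monomial $f(x,z)$ the linear vector field $z^{-1}f(\hat D,z)$ is tangent to~$\cL$. These fields commute. Apply their flows to $z\cI$, with independent formal times, and then substitute power series in $(Q,\epsilon)$ for the times. This shows that $zE(e^{f/z})\in\cL$ for every $f\in\Q[x,z][[Q,\epsilon]]$ vanishing at $Q=\epsilon=0$.

The constant and linear terms of $\Psi$ vanish modulo~$Q$, so iteration produces a unique solution~$y$. The point $\Xi(y)\in\cL$ satisfies $[\Xi(y)]_+=z+\t$ and hence equals~$\cJ(\t)$. Thus $\cJ(\t)$ is $\cA$-valued. The classes $\cS(\hbar)\phi$ and $D_i*\phi$ are read off from its coefficients, so they are $\cA$-valued too.

We may now take $z\cI=\cJ(0)$. Then $\bar E=\cS(-z)E$ by (F2), and so $z\bar E(e^{f/z})\in\bar\cL$. The rest of the argument is unchanged.
\end{proof}

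\begin{proof}[Proof of Theorem~\ref{main}]
Let $M=N-1$ and $\t=\sum_{s\le M}\epsilon_s(-z)^{b_s}\phi_s$. For a series $\mathbf f$, let $\{\mathbf f\}$ be the coefficient of $\epsilon_1\cdots\epsilon_M\,Q^\d z^{-b_N-1}$ in $\int_X\phi_N\mathbf f$. Introduce a parameter~$\lambda$, let $y$ solve
\begin{equation}\label{lam}
y=\t-\lambda\Psi(y),
\end{equation}
and put $\Pi(\lambda)=\{\Xi(y)\}$. By Proposition~\ref{fixed}, $\Pi(1)$ is the left-hand side of~\eqref{A2}.

We first bound the degree of~$\Pi$. Iterating \eqref{lam} writes $\Pi$ as a sum over rooted trees with $M$ legs. The root carries a term of~$\Xi$, and each of the other $k$ vertices carries a term of~$-\lambda\Psi$. The inputs of a vertex are its legs and its children; there are $M+k$ inputs in all. A non-root vertex with fewer than two inputs contributes a positive power of~$Q$. Hence $M+k\ge2(k-|\d|)$, and $\deg\Pi\le M+2|\d|\le K$.

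Next set $\lambda=w/(1+w)$, with $w$ a formal variable, and $y=y'+wz$. Since $\sigma(z)=z$, we have $\Xi(y)=e^w\Xi(y')$. Equation~\eqref{lam} becomes
$$y'=(1+w)\t-we^w[\Xi(y')]_+\,.$$
Let $g_k$ be the coefficient of $(-v)^k/k!$ in $\{\Xi(y'')\}$, where $y''=\t-v[\Xi(y'')]_+$. As $\{\cdot\}$ extracts a term of degree $M$ in~$\t$,
$$(1+w)^K\,\Pi\Big(\frac w{1+w}\Big)=(1+w)^{M+K}\sum_{k\ge0}\frac{(-1)^kg_k}{k!}\,w^ke^{(k+1)w}.$$
Since $\deg\Pi\le K$, the coefficient of $w^K$ on the left is~$\Pi(1)$. Therefore
$$\Pi(1)=\sum_{k=0}^K\frac{(-1)^k\varrho_k}{k!}\,g_k.$$

It remains to identify~$g_k$. In the equation for $y''$, the function $\Xi$ is an exponential and the valences are unrestricted. Thus $g_k$ is a sum over all trees on $\{0,\ldots,k\}$, rooted at~$0$, and all assignments of the $M$ legs to vertices. A vertex~$j$ contributes $z_jE_j$. A leg $s$ at $j$ contributes $(-z_j)^{b_s}\sigma(\phi_s)/z_j$. An edge from a child $i$ to its parent $j$ applies $[\cdot]_+$ to the output of~$i$, replaces $h_pz_i^b$ by $\sigma(h_p)(x_j,z_j)z_j^b$, and divides by~$z_j$. This amounts to multiplying by~$\ell_{ij}$, integrating over the $i$-th factor, and taking the constant term in~$z_i$. The sum over the assignments is the product over $s$ in~\eqref{D}. By the Matrix-Tree Theorem, the sum of $\prod\ell_{ij}$ over the trees is $\det\mathbf L_k$. This proves~\eqref{A2}.

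Now repeat the argument with $(\bar E,\bar\sigma)$, noting that $\bar\sigma(1)=1$. Here $\bar E(1)=1$ and $\bar E\circ\bar\sigma=\mathrm{id}$. So $\bar\Psi$ has no constant or linear terms, and those of $\bar\Xi$ contain no negative powers of~$z$. Every vertex therefore has at least two inputs, which gives $M+k\ge2(k+1)$ and $\deg\Pi\le N-3$. Thus $\bar\fD_{N-3}(\b;\phi_1,\ldots,\phi_N)$ is the generating function with insertions $\bar\psi_s^{b_s}\phi_s$. It vanishes if $\sum b_s>N-3$, and \eqref{A1} follows from~(F3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CYcrl}]
For $\sY_p=Y_p(Qe^\tau)$ we have $Q\partial_Q\Theta_p=\partial_\tau\Theta_p-Y_p\Theta_{p-1}$. By~\eqref{Y}, $\nabla$ acts on $\sum H^p\Theta_p$ as $\partial_\tau$ when $z=1$. Hence $\bar E(f)|_{z=1}=\sum_p(f\cdot\Theta_p)H^p$.

Apply Proposition~\ref{fixed} to $\bar\cJ$ and $\t=\sum_{s<N}\epsilon_sH^{c_s}$, modulo the $\epsilon_s^2$. Write $\bar\sigma(y)=\sum_S\epsilon_Sf_S$, where $\epsilon_S=\prod_{s\in S}\epsilon_s$. Give $H,x,z$ degree~1 and $Q$ degree~0. Then $f_S$ and the coefficient of $\epsilon_S$ in $\bar\Xi(y)$ are homogeneous of degree $e_S+1$. At $z=1$ the latter equals $\sum_p(P_S\cdot\Theta_p)H^p$. The condition $[\bar\Xi(y)]_+=z+\t$ is thus~\eqref{cond}. Pairing the coefficient of $z^{-1}\epsilon_{[N-1]}$ with $H^{c_N}$ gives the claim.
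\end{proof}

\section{Analytic Continuation}

From now on $|\a|=n$ and $m\ge4$. Let $\Omega=\C-[1,\infty)$. Let $\alpha_0,\ldots,\alpha_m$ be the fractions $j/a_k$ with $0<j<a_k$; their sum is $(m+1)/2$. The functions $y_0,\ldots,y_m$ solve
\begin{equation}\label{ode}
\theta^{m+1}y=q\prod_{i=0}^m(\theta+\alpha_i)\,y.
\end{equation}
By Gauss's multiplication formula,
$$G(\xi)=\prod_i\frac{\Gamma(\xi+\alpha_i)}{\Gamma(\alpha_i)\Gamma(\xi+1)}=\int_0^1u^\xi\varpi(u)\,du,$$
where $\varpi>0$ is the multiplicative convolution of the beta densities with parameters $(\alpha_i,1-\alpha_i)$. Near $u=1$, it equals $(1-u)^\mu$ times a nonvanishing holomorphic function. Summing over $d$ gives
\begin{equation}\label{yint}
y_j(q)=\frac1{j!}\int_0^1\frac{\log^j(qu)}{1-qu}\,\varpi(u)\,du.
\end{equation}
Thus $y_1,\ldots,y_m$ are real analytic on $(0,\infty)$, and $y_1<0$ there. For $q>1$ we have $\Im y_0(q+i0)=\pi\varpi(1/q)/q$. Put
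$$\chi_p=(1-q)^{\mu-p}~~\text{if $m$ is even},\qquad \chi_p=(1-q)^{\mu-p}\log(1-q)~~\text{if $m$ is odd}.$$
Comparing jumps across the cut, we find that near $q=1$
\begin{equation}\label{y0}
y_0=A+B\chi_0,\qquad A,B\text{ holomorphic},\quad B(1)\ne0.
\end{equation}

\subsection{The Wronskians}

\begin{prp}\label{pick}
For $1\le p\le m+1$, there is a finite positive measure $\nu_p$ on $[0,1]$ such that
$$\frac{\theta W_p}{W_p}=\int\frac{q\,d\nu_p(u)}{1-qu}\,.$$
Consequently, $W_p$ has nonnegative Taylor coefficients and has no zeros on $\Omega$ or on either side of $(1,\infty)$. The argument of $W_p(q+i0)$ is nondecreasing for $q>1$.
\end{prp}

The proof uses total nonnegativity, that is, nonnegativity of all minors. The passage from $(\theta+1)^{-1}$ to a shift operator goes back to~\cite{BHS}. The kernel of the matrix $P$ below also occurs in the residue formulas of~\cite{JS}, and the Hankel matrix argument is adapted from~\cite{PSZ}.

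\begin{proof}
For a function $f$ on $(0,1]$, let $\hat f$ be the column of its Laguerre coefficients $\hat f_k=\int_0^1f(u)L_k(-\log u)\,du$. Equivalently,
\begin{equation}\label{lag}
\sum_{k\ge0}\hat f_k\zeta^k=\int_0^1f(u^{1-\zeta})\,du\qquad(0\le\zeta<1).
\end{equation}
Let $U$ be the forward shift, $U^*$ the backward shift, $\1=(1,1,\ldots)^{\top}$, and $P_{jk}=\binom{j+k}j2^{-j-k-1}$. Suppose $f$ is a polynomial in $\log u$ with coefficients holomorphic near $|u|\le1$, and let $\theta=u\frac d{du}$. Then $\hat f\in\ell^1$ and
\begin{gather}
f(1)=\1^\top\hat f,\qquad \widehat{uf}=P\hat f,\qquad \hat f=(U-1)\big(\widehat{\theta f}-f(1)\1\big),\label{r1}\\
(1-U^*)\widehat{(\theta+\alpha)f}=\big(\alpha+(1-\alpha)U^*\big)\hat f.\label{r2}
\end{gather}
Indeed, these identities are immediate for $f=u^\xi$, where $\hat f_k=\xi^k/(1+\xi)^{k+1}$. The general case follows by differentiating in $\xi$ and summing.

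Fix $q\in(0,1)$ with $W_p(q)\ne0$. Let $y(u)$ be the combination of $y_0(qu),\ldots,y_{p-1}(qu)$ with $\theta^jy(1)=\delta_{j,p-1}$ for $j<p$. The function $g=\theta^py$ equals $quf$ for some $f$ as above, and $g(1)=\theta W_p/W_p$ by Cramer's rule. By~\eqref{ode},
$$(\theta+1)^{m+1-p}f=\prod_{i\ge p}(\theta+\alpha_i)\,g_1,\qquad\text{where}\quad g_1=\prod_{i<p}(\theta+\alpha_i)\,y.$$
By~\eqref{r1}, $\widehat{\theta^{p-j}y}=(U-1)^j(\hat g-\1)$ for $1\le j\le p$. Hence $\hat g_1=\1+\prod_{i<p}(1-\alpha_i+\alpha_iU)(\hat g-\1)$. Using \eqref{r2} and $U^*U=1$, we obtain
$$\hat f=\1+T(\hat g-\1),\qquad\text{where}\quad T=\prod_{i=0}^m\big(\alpha_i+(1-\alpha_i)U^*\big)\,U^p.$$
Put $\mathbf k=\1-T\1$, $\mathbf r=\1^\top-\1^\top T$, and $\mathbf M=TP$. Then $\hat f=\mathbf k+q\mathbf M\hat f$.

The matrix $T$ is the corner $j,k\ge0$ of a doubly infinite Toeplitz matrix with row and column sums~1. That matrix is a shift of a product of nonnegative bidiagonal matrices, and so is totally nonnegative. The vector $\mathbf k$ is the sum of its columns of negative index, restricted to $j\ge0$, and $\mathbf r$ is the analogous sum of rows. Thus $\mathbf k$ and $\mathbf r$ have finite support, and $(\mathbf k\,|\,T)$ and $\binom{\mathbf r}T$ are totally nonnegative. The rescaled Pascal matrix $P$ is also totally nonnegative, and $\1^\top P=\1^\top$. In particular $\mathbf M$ has norm at most~1 on~$\ell^1$, and
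\begin{equation}\label{pos}
\hat g=qP\sum_{d\ge0}q^d\mathbf M^d\mathbf k\ge0,\qquad
\frac{\theta W_p}{W_p}=\sum_{d\ge0}\omega_dq^{d+1}\quad\text{with}\quad \omega_d=\1^\top\mathbf M^d\mathbf k.
\end{equation}

By the Cauchy-Binet formula, $(\mathbf k\,|\,\mathbf M)$ and $\binom{\mathbf rP}{\mathbf M}$ are totally nonnegative. The matrices $K_j=(\mathbf k,\mathbf M\mathbf k,\ldots,\mathbf M^j\mathbf k)$ satisfy $K_j=(\mathbf k\,|\,\mathbf M)\,\mathrm{diag}(1,K_{j-1})$, so they are totally nonnegative by induction. The same holds for the matrices with rows $\mathbf rP,\mathbf rP\mathbf M,\ldots$ Multiplying the two, we see that the Hankel matrix of the sequence
$$\mathbf rP\mathbf M^d\mathbf k=\omega_d-\omega_{d+1}$$
is totally nonnegative. By Stieltjes's theorem, this sequence consists of the moments of a positive measure $\nu$ on $[0,\infty)$. It is summable, so $\nu$ is carried by $[0,1)$. Thus $\omega_d=\omega_\infty+\int u^d(1-u)^{-1}d\nu$ with $\omega_\infty=\lim\omega_d\ge0$. This gives the integral formula for small~$q$.

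It follows that $\log W_p$ has nonnegative Taylor coefficients and extends to~$\Omega$; in particular, \eqref{pos} holds for all $q\in(0,1)$. Also $\Im(\theta W_p/W_p)\ge0$ on the upper half-plane. By~\eqref{ode}, $W_p$ continues across $(1,\infty)$. A zero at $q_0>1$ would give $\theta W_p/W_p$ a simple pole with positive residue, contradicting this inequality. Finally, $\theta\arg W_p=\Im(\theta W_p/W_p)$.
\end{proof}

\begin{lmm}\label{local}
If $0\le p\le m/2$, then $W_{p+1}=A_p+B_p\chi_p$ near $q=1$, with $A_p,B_p$ holomorphic and $B_p(1)\ne0$.
\end{lmm}

\begin{proof}
Expand $W_{p+1}$ along the column of $y_0$ and use~\eqref{y0}. This gives the stated form, with $B_p(1)$ a nonzero multiple of $V(1)$, where $V$ is the Wronskian of $y_1,\ldots,y_p$. Suppose $V(1)=0$; then $p\ge1$.

For $q<1$, let $y^{(q)}$ be the solution obtained from the determinant $W_{p+1}(q)$ by replacing its last row with the functions $y_0,\ldots,y_p$. It vanishes to order $p$ at~$q$, and $\theta^py^{(q)}(q)=W_{p+1}(q)\ge1$. The coefficient of $y_0$ in it is $\pm V(q)=O(1-q)$. The other coefficients converge as $q\to1$, because $p-1<\mu$. Since $(1-q)\theta^py_0\to0$, the limit is a combination $y$ of $y_1,\ldots,y_p$ with
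$$\theta^jy(1)=0\quad(j<p),\qquad \theta^py(1)\ge1.$$
By \eqref{pos} with $p+1$ in place of~$p$, the Laguerre coefficients of $(\theta^{p+1}y^{(q)})(qu)$ are nonnegative. The $y_0$ term of this function is $O((1-q)(1-qu)^{-3/2})$, so its coefficients tend to~$0$. Thus $g=\theta^{p+1}y$ has nonnegative Laguerre coefficients.

All the functions $\theta^jg$ are bounded on $(0,1]$. Differentiating \eqref{lag} $j$ times and letting $\zeta\to1$, we get $j!\,\theta^jg(1)\ge0$. Since all $\alpha_i$ are positive, $\prod_i(\theta+\alpha_i)y(1)>\theta^{m+1}y(1)$. This contradicts~\eqref{ode}.
\end{proof}

Let $k=\lceil m/2\rceil$. Below, $C$ denotes positive constants that may change from one occurrence to the next. Proposition~\ref{pick}, Lemma~\ref{local}, and~\eqref{Y} show that, as $q\to1$ in~$\Omega$,
\begin{equation}\label{Isim}\begin{aligned}
&I_k=I_{k+1}\sim C(1-q)^{-1/2},&&\text{if $m$ is even};\\
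&I_{k-1}=I_{k+1}\sim C\log\tfrac1{1-q}\,,\quad I_k\sim\frac C{(1-q)\log^2(1-q)}\,,&&\text{if $m$ is odd}.
\end{aligned}\end{equation}
All the other $I_p$, including $I_0$ and~$I_1$, have finite positive limits.

\subsection{The mirror map}

The next statement is a case of \cite[Conjecture~1.7]{KR}. We need it for Theorem~\ref{growth} and include a proof.

\begin{prp}\label{inverse}
For some $\eta>0$, the inverse of $q\mapsto Q$ extends to a holomorphic map from
$$\Delta=\big\{Q:~|Q|<Q_*+\eta,~Q\ne Q_*,~|\arg(Q-Q_*)|>\pi/4\big\}$$
to~$\Omega$. It satisfies $1-q\sim C\log(Q_*/Q)$ as $Q\to Q_*$.
\end{prp}

\begin{proof}
Let $\alpha=\min\alpha_i=1/\max a_k$, $\Lambda=-\log Q_*$, and $Z(\xi)=\pi^{-1}\sin(\pi\xi)e^{i\pi\xi}$. By \cite[Lemma~3.1]{KR}, $y_1/y_0\to-\pi\cot\pi\alpha+i\pi$ as $q\to\infty$ in the upper half-plane. Since $\infty$ is a regular singular point of~\eqref{ode} with real exponents, this limit is uniform up to the real axis. The curve
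$$\gamma(q)=-y_0(q+i0)/y_1(q),\qquad 0<q<\infty,$$
thus runs along the real axis from $0$ to $\gamma(1)=1/\Lambda$, and then through the upper half-plane to~$Z(\alpha)$. We first show that $|Q|>Q_*$ on $(1,\infty]$. This means that $\gamma((1,\infty])$ misses the closed disk $\mathcal D$ with diameter $[0,1/\Lambda]$.

For $q\ge1$, let $\varphi_p$ be the continuous argument of $W_p(q+i0)$ with $\varphi_p(1)=0$, for $p=1,2$. Both functions are nondecreasing. We have $\arg\gamma=\varphi_1$, which is analytic and so strictly increasing. The tangent angle of $\gamma$ is~$\varphi_2$, because $\theta\gamma=W_2/y_1^2$. From $\theta\varphi_1=\Im(\theta\gamma/\gamma)\ge0$ we get $0\le\varphi_2-\varphi_1\le\pi$, and so $\varphi_2\le\pi+\pi\alpha$. Close up $\gamma$ by the segment from $Z(\alpha)$ to~$0$, whose direction is $\pi+\pi\alpha$. The tangent of the resulting curve turns monotonically through~$2\pi$. It therefore bounds a convex region~$\mathcal K$, the union of the segments $[0,\gamma(q)]$.

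For $0<\xi<\alpha$, \eqref{yint} gives
$$\int_0^\infty y_0(q+i0)q^{\xi-1}dq=\frac{\pi e^{i\pi\xi}}{\sin\pi\xi}\,G(-\xi),\qquad
\int_0^\infty|y_1(q)|q^{\xi-1}dq=\frac{\pi^2}{\sin^2\pi\xi}\,G(-\xi);$$
for the first integral, rotate the contour to the negative axis. The ratio $Z(\xi)$ is a weighted average of the points of~$\gamma$, and so lies in~$\mathcal K$. Let $Z=Z(\min(\alpha,1/4))\in\mathcal K$.

We claim that $\Re Z>1/\Lambda$. Stirling's formula and $a_k\le2^{a_k-1}$ give $G(d)\le(\pi d)^{-(m+1)/2}$ for $d\ge1$. Thus $y_0(1)\le1+\zeta(5/2)\pi^{-5/2}<1.08$. By~\eqref{yint}, $|y_1(1)|\ge-G'(0)=\log\a^\a$. Hence $\Lambda>(\log\a^\a)/1.08$.
\begin{itemize}[leftmargin=*]
\item If $\alpha\ge1/4$, then $\Re Z=1/2\pi$. Since $\a^\a\ge4^{m+1}\ge4^5$, we have $\Lambda>6.4>2\pi$.
\item If $\alpha\le1/5$, then $\Re Z=\sin(2\pi\alpha)/2\pi>0.75\alpha$ and $\Lambda>(\log5)/(1.08\alpha)>1.4/\alpha$.
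\end{itemize}
This proves the claim. If $\alpha>1/4$, then also $\Im Z(\alpha)\ge\Im Z=\Re Z>1/\Lambda$. So the broken line from $1/\Lambda$ through $Z$ to $Z(\alpha)$ lies in $\mathcal K$ and meets $\mathcal D$ only at its starting point. For $q\in(1,\infty]$, the segment $[0,\gamma(q)]$ contains another point of this line. As $\mathcal D$ is convex and contains~$0$, it follows that $\gamma(q)\notin\mathcal D$.

Compactify $\Omega$ by adding $1$, $\infty$, and the two sides of the cut. The function $Q$ is continuous on this compactification. It is locally biholomorphic on~$\Omega$, since $\theta\log Q=I_1\ne0$. Near $q=1$ we have $Q-Q_*\sim C(q-1)$. By the above and complex conjugation, the image of the boundary misses $\Delta$ for small~$\eta$. Thus $Q^{-1}(\Delta)\to\Delta$ is proper, and so is a covering. Since $\Delta$ is simply connected, the inverse extends to it. Its cluster set at $Q_*$ is connected, lies in the countable set $Q^{-1}(Q_*)$, and contains~$1$. Hence it equals~$\{1\}$, and the last claim follows.
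\end{proof}

\section{Proof of Theorem \ref{growth}}

By the divisor relation, an extra insertion $H$ multiplies the invariant by~$d$. This is consistent with~\eqref{asym}, so we may assume that $N$ is as large as we wish. By Propositions~\ref{pick} and~\ref{inverse}, the $Y_p$ are holomorphic and nowhere zero on~$\Delta$. By Corollary~\ref{CYcrl}, $F_\c$ is holomorphic on~$\Delta$.

Let $\delta=\log(Q_*/Q)$. The transfer theorem \cite[Theorems~VI.2,~VI.3]{FS} states that for $a>0$
\begin{equation}\label{transfer}
F_\c\sim C\delta^{-a}\log^{-\kappa}(1/\delta)\qquad\Longrightarrow\qquad
[Q^d]F_\c\sim\frac C{\Gamma(a)}\,\frac{d^{a-1}}{(\log d)^\kappa}\,Q_*^{-d}.
\end{equation}
It suffices to check the hypothesis as $Q\to Q_*$ with $|\arg(Q-Q_*)|>\pi/3$. We consider two cases.

\medskip\noindent
(1) Suppose $c\le\mu$. At most two of the $c_s$ equal~$\mu$, so we can assume that $c_N<\mu$. The points $Qe^{\delta\tau}$ with $|\tau|\le1/10$ lie in $\Delta$ when $\delta$ is small. By~\eqref{Isim}, the functions $Y_p(Qe^{\delta\tau})/Y_p(Q)$ converge uniformly on this disk to
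\begin{equation}\label{model}
\sY_k=(1-\tau)^{\mu-k},\qquad \sY_{k+1}=(1-\tau)^{k-1-\mu},\qquad \sY_p=1\quad(p\ne k,k+1).
\end{equation}
Their derivatives at $0$ converge as well. By Corollary~\ref{CYcrl}, \eqref{scale}, and~\eqref{Y},
$$F_\c=\lr\a\,\delta^{3-N}\frac{Y_1\cdots Y_m}{\prod_{s=1}^NY_1\cdots Y_{c_s}}\big(\fF_\c(\sY)+o(1)\big).$$
The numerator is asymptotic to $C/\delta$. The product $Y_1\cdots Y_{c_s}$ has a positive limit if $c_s<\mu$, and is asymptotic to $C\log(1/\delta)$ if $c_s=\mu$. By Lemmas~\ref{modelval} and~\ref{modelpos}, $\fF_\c(\sY)>0$. Thus \eqref{transfer} applies with $a=N-2$.

\medskip\noindent
(2) Suppose $c=c_N>\mu$. Then $p=m-c$ satisfies $2\le p\le m/2$. Put $\varepsilon=\mu-p\ge-1/2$ and $L=N-3$; we can assume that $L>\varepsilon$.

Since $e_S+1\le p-1$ for all $S\subset[N-1]$, the polynomials $f_S$ depend only on $Y_1,\ldots,Y_{p-1}$. The polynomial $P_{[N-1]}$ has degree $p+L$ and leading coefficient $\prod_{s<N}(Y_1\cdots Y_{c_s})^{-1}$. The function $\Theta_p$ is linear in~$Y_p$. The $L$-th derivative of $Y_p$ first occurs in $x^{p+L}\cdot\Theta_p$, with coefficient $Y_1\cdots Y_{p-1}$. By~\eqref{scale}, every monomial of $F_\c$ contains exactly $L$ differentiations.

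Express the $Y_j$ through the Wronskians and use $Q\partial_Q=W_1^2W_2^{-1}\theta$. This gives
$$F_\c=\sum_{j=0}^LM_j\,\theta^jW_{p+1},$$
where $M_j$ is a polynomial in $W_1^{\pm1},\ldots,W_p^{\pm1}$ and their derivatives, with $L-j$ differentiations in each monomial. The coefficient $M_L$ has a positive limit at $q=1$.

By Lemma~\ref{local}, $\theta^iW_r=O(1+|\delta|^{\varepsilon+7/8-i})$ for $r\le p$; the loss of $1/8$ absorbs the logarithms. Since $\varepsilon+7/8>0$,
$$M_j=O\big(1+|\delta|^{\varepsilon+7/8-L+j}\big),\qquad \theta^jW_{p+1}=O\big(1+|\delta|^{\varepsilon-1/8-j}\big).$$
Since $\varepsilon+3/4>0$, the terms with $j<L$ are $o(|\delta|^{\varepsilon-L})$. On the other hand, $\theta^LW_{p+1}\sim C\delta^{\varepsilon-L}$. The constant is nonzero by Lemma~\ref{local} and positive by Proposition~\ref{pick}. Thus \eqref{transfer} applies with $a=L-\varepsilon=N-2-(c-\mu)$ and no logarithm. In this case $\kappa=0$, because $\sum e_s=2\mu-2$. This completes the proof of~\eqref{asym}.

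\medskip
It remains to prove~\eqref{bound}. Write $\cS(-z)=\sum_j\cS_jz^{-j}$ on~$\cA$. By~(F2), $Q\partial_Q\cS_{j+1}=\cS_j\circ H-(H*)\circ\cS_j$. Each $\cS_j$ is therefore holomorphic for $|Q|<Q_*$. The coefficients of $\bar E$ and $\bar\sigma$ are polynomials in the $Y_p^{\pm1}$ and their derivatives. By~\eqref{A1}, every generating function with $N\ge3$ fixed insertions is holomorphic in this disk.

Let $v_{N,d}$ be the maximum of the left-hand side of \eqref{bound} over all $b_s$ and~$p_s$. A nonzero invariant has $\sum(b_s+p_s)=m-3+N$. Hence for each $R'>Q_*^{-1}$ we have $v_{N,d}\le CR'^{\,d}$ for $3\le N\le m$. If $N>m$, some insertion has $b_s+p_s\le1$. The string, dilaton, and divisor relations then give $v_{N,d}\le(d+m+N)\,v_{N-1,d}$. Therefore, for every $\eta>0$,
$$v_{N,d}\le CR'^{\,d}\,N!\binom{d+m+N}N\le CR'^{\,d}\,N!\,\eta^{-N}(1+\eta)^{d+m+N}.$$
Choosing $R'$ and $\eta$ with $(1+\eta)R'\le R$ gives~\eqref{bound}.\qed

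\appendix
\section{Combinatorics of the Limit}

We compute $\fF_\c(\sY)$ for the germs~\eqref{model}, assuming that $c_s\le\mu$ for all $s$ and $c_N<\mu$. Call $S\subset[N]$ \textsf{long} if $e_S\ge k-1$; equivalently, $e_S$ is more than half of $e_{[N]}=2\mu-2$. No singleton is long, and $e=e_{[N-1]}$ satisfies $k-1\le e\le2k-3$. For odd~$m$, the germs \eqref{model} describe a flop, and the answer resembles the multiple cover formula of~\cite{LLW}.

\begin{lmm}\label{modelval}
We have $\fF_\c(\sY)=(N-3)!\,\Sigma$, where
$$\Sigma=\sum_{S\subset[N-1]\text{ long}}t(S),\qquad t(S)=(-1)^{N-1-|S|}\binom{c_S-\mu-1}{N-3}.$$
\end{lmm}

\begin{proof}
Keep $m$, $k$, and the long sets fixed, and let $\mu$ vary. Both sides are continuous in~$\mu$, so we can assume that $k-1<\mu<k$. Direct integration gives $\Theta_p=\tau^p/p!$ for $p<k$. For $p\ge k$, the span of $\Theta_0,\ldots,\Theta_p$ is the span of $1,\ldots,\tau^{p-1}$ and $(1-\tau)^\mu$. For $p>k$,
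\begin{equation}\label{Theta}
\Theta_p\equiv-\frac{\tau^{p-1}}{(p-1-\mu)\,(p-1)!}\pmod{\Theta_0,\ldots,\Theta_{p-1}}.
\end{equation}

We solve \eqref{cond} with $f_S=-v_Sx^{e_S+1}$, so that $P_S=-v_Sx^{e_S+1}+O(x^{e_S+2})$. Let $\epsilon_s^2=0$ and $g=1+\sum_Sv_S\epsilon_Sx^{e_S}$. Expanding $e^{x(1-g)}$ shows that, for $j=e_S$,
$$P_S\cdot(1-\tau)^\mu=(-1)^j\mu(\mu-1)\cdots(\mu-j+1)\,[\epsilon_Sx^j]\,g^{\mu-j}.$$
Thus \eqref{cond} is equivalent to
$$g\equiv g_0\pmod{x^{k-1}},\qquad [x^j]\,g^{\mu-j}=0\quad\forall\,j\ge k-1,\qquad\text{where}\quad g_0=1-\sum_{s<N}\epsilon_sx^{e_s}.$$
These equations are triangular in the $v_S$ and so have a solution. By~\eqref{Theta}, $\fF_\c(\sY)=v_{[N-1]}/(e+1-\mu)$.

In the coordinate $\xi=xg(x)$, the Lagrange inversion formula reads
\begin{equation}\label{lagr}
[\xi^j]\,g^\nu=\frac\nu{\nu-j}\,[x^j]\,g^{\nu-j}\qquad(\nu\ne j).
\end{equation}
Let $\Pi(\xi)=g^\mu$, and define $\Pi_0$ from $g_0$ in the same way. The equations for $g$ say that $\Pi$ is obtained from $\Pi_0$ by deleting the terms of degree at least $k-1$. Since $e<2(k-1)$, the deleted terms affect the coefficient of $\xi^e$ in a power of $\Pi$ only linearly. Using \eqref{lagr} and $[x^e]g_0=0$, we get
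\begin{align*}
[x^e]\,g=\frac{[\xi^e]\,\Pi^{(e+1)/\mu}}{e+1}
&=-\frac1\mu\sum_{j\ge k-1}[\xi^j]\,\Pi_0\cdot[\xi^{e-j}]\,\Pi_0^{(e+1-\mu)/\mu}\\
&=(e+1-\mu)\sum_{j\ge k-1}\frac{[x^j]\,g_0^{\mu-j}\cdot[x^{e-j}]\,g_0^{j+1-\mu}}{(j-\mu)(j+1-\mu)}\,.
\end{align*}
Now take the coefficient of $\epsilon_{[N-1]}$. The term in which the first factor supplies $\epsilon_S$ has $j=e_S$, and it contributes $(N-3)!\,t(S)$ to the last sum.
\end{proof}

\begin{lmm}\label{modelpos}
The number $\Sigma$ is positive.
\end{lmm}

\begin{proof}
Suppose $m$ is odd, so that $\mu$ is an integer. Let $V_j$ be the irreducible representation of $\mathrm{SL}_2$ of dimension $j+1$. The multiplicity of $V_{e_N}$ in $\bigotimes_{s<N}V_{e_s}$ is the coefficient of $u^{e-\mu+1}$ in $(1-u)^{2-N}\prod_{s<N}(1-u^{c_s})$. This is the sum of $t(S)$ over the subsets $S\subset[N-1]$ with $c_S-\mu-1\ge N-3$. All such sets are long, and $t(S)=0$ for the remaining long sets. The multiplicity thus equals~$\Sigma$. It is positive by the Clebsch-Gordan rule, because $e_{[N]}$ is even and no $e_s$ exceeds half of it.

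Suppose $m$ is even. Define $\Sigma(e_1,\ldots,e_N)$ by the same formula for any nonnegative integers with odd sum $2\mu-2$. Exactly one of $S$ and $[N]-S$ is long, and $t([N]-S)=-t(S)$. The sum of $t(S)$ over all $S\subset[N-1]$ vanishes, being an $(N-1)$-fold difference of a polynomial of degree $N-3$. Hence $2\Sigma$ is the sum of $t(S)$ over all long $S\subset[N]$. So $\Sigma$ is symmetric. It vanishes if some singleton is long, since we can take this singleton to be~$\{N\}$.

We show by induction on $N$ that $\Sigma>0$ if no singleton is long. For $N=3$, $\Sigma=1$. For $N\ge4$, reorder so that $e_N$ is the largest entry and $e_{N-1}$ the smallest. Pair each $S\subset[N-2]$ with $S\cup\{N-1\}$ and apply Pascal's rule repeatedly. This gives
$$\Sigma=\sum_{i=0}^{e_{N-1}}\Sigma(e_1,\ldots,e_{N-2},\,e_N+e_{N-1}-2i)+\sum_S(-1)^{N-2-|S|}\binom{|S|-3/2}{N-3}.$$
The last sum is over the sets $S\subset[N-2]$ that are not long, but for which $S\cup\{N-1\}$ is long. Such a set is nonempty, so the binomial coefficient has exactly $N-2-|S|$ negative factors. Every term of the last sum is therefore positive. The terms of the first sum are nonnegative by induction.

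It remains to find one positive term. Put $r=e_{[N-2]}$ and $e'=\min(e_N+e_{N-1},\,r-1)$. Since $e_N<r+e_{N-1}$, the number $e'$ is one of the values $e_N+e_{N-1}-2i$. For $s\le N-2$ we have $e_s\le e_N<r+e_{N-1}\le2r-e_s$, and so $e_s\le r-1$. For either value of~$e'$, no singleton is long for $(e_1,\ldots,e_{N-2},e')$. The corresponding term is positive by induction.
\end{proof}

\end{document}
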